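# The singularity category of a complete intersection and its tangent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puthenpurakal proved that triangle equivalences between singularity categories of Gorenstein local rings preserve complete intersections and their codimension. We show that in codimension at least three they also preserve the Ext algebra of the residue field, the multiplicity and the reduced tangent cone. They preserve the whole tangent cone when it satisfies (S₂). In particular, a standard graded complete intersection of codimension at least three is determined by its ungraded triangulated singularity category. In dimension at most one we recover the whole tangent cone in every codimension at least two, and the dg singularity category determines the completed ring.

## 1. Introduction

Throughout, $(A,\mathfrak m,k)$ and $(B,\mathfrak n,l)$ are commutative noetherian local rings, and
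$$\Phi\colon D_{sg}(A)\longrightarrow D_{sg}(B)$$
is a triangle equivalence, where $D_{sg}(A)=D^b(\operatorname{mod}A)/\operatorname{perf}A$. We do not assume that $\Phi$ is linear or that it lifts to dg enhancements. For Gorenstein $A$, the category $D_{sg}(A)$ is the stable category of maximal Cohen–Macaulay (MCM) modules [Bu]. The terms "complete intersection" and "hypersurface" refer to the completion, and regular rings count as hypersurfaces.

### Previous results

For Gorenstein $A$ and $B$, Puthenpurakal [P1, Theorem 1.1] proved that if $A$ is a complete intersection of codimension $c$, then so is $B$. For Henselian rings he showed that isolated singularities are preserved, and that $\dim A=\dim B$ unless the rings are hypersurfaces.

The sequel [P2, Theorem 1.1] removes the Henselian hypothesis from the dimension statement. That paper also proves invariance of the complexity and curvature of modules and, for non-hypersurfaces, of the conditions $(R_i)$. It shows that $k$ and $l$ share properties such as characteristic and perfectness. Matsui [Ma] recovers the singular locus as a topological space under additional hypotheses.

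The ring itself has been reconstructed for isolated complex hypersurface singularities, from the dg singularity category and up to Knörrer periodicity, by Hua–Keller [HK] and Kalck [Ka]. Kalck also shows that $\mathbb C$-linear equivalences preserve Gorenstein isolated singularities. In higher codimension and positive dimension, I know of no earlier result giving even the invariance of multiplicity.

### New results

Write the associated graded ring as $\operatorname{gr}A=P_A/I_A$, where $P_A=\operatorname{Sym}_k(\mathfrak m/\mathfrak m^2)$. Put $E_A=\operatorname{Ext}^*_A(k,k)$. Our hypothesis is:

> $(*)$ $A$ is a complete intersection of codimension $c$ and dimension $d$, and either $c\ge3$, or $c=2$ and $d\le1$.

There is no condition on the characteristic, the residue field or the singular locus, and none on $B$.

**Theorem A.** *Assume $(*)$. Then $B$ is a complete intersection of codimension $c$, and there is an isomorphism of graded rings $P_A\cong P_B=:P$ under which*
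$$(I_A)_{\mathfrak p}=(I_B)_{\mathfrak p}\quad\text{for every prime }\mathfrak p\subset P\text{ of height}\le c+1.\tag{1}$$
*Moreover:*

1. *$A$ and $B$ have the same multiplicity, and $(\operatorname{gr}A)_{\rm red}\cong(\operatorname{gr}B)_{\rm red}$.*
2. *If $d\le1$, or if $\operatorname{gr}A$ satisfies Serre's condition $(S_2)$, then $\operatorname{gr}A\cong\operatorname{gr}B$.*

A standard graded algebra is its own tangent cone, so we obtain:

**Corollary B.** *Let $A$ and $B$ be the localizations at the irrelevant ideal, or the completions, of standard graded algebras $A'$ and $B'$ over fields. Assume $(*)$. Then $D_{sg}(A)\simeq D_{sg}(B)$ if and only if $A'\cong B'$ as graded rings.*

The main step is to recognize the residue field.

**Theorem C.** *Assume $(*)$. After composing $\Phi$ with a shift, there is an isomorphism of graded rings $E_A\cong E_B$ with the following property. For each $M$ and all $m\gg0$ there is an isomorphism of graded modules*
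$$\operatorname{Ext}_A^{\ge m}(M,k)\cong\operatorname{Ext}_B^{\ge m}(\Phi M,l).$$
*If $d\le1$, then also $\Phi k\cong l$ in $D_{sg}(B)$.*

Thus $\Phi$ eventually preserves the Betti numbers themselves, not only their growth. For group algebras of noncyclic abelian $p$-groups, the last assertion recovers Dade's classification of endotrivial modules [Da].

**Corollary D.** *Let $A$ and $B$ be $k$-algebras with residue field $k$, with $A$ a complete intersection of codimension $\ge2$ and dimension $\le1$. If their dg singularity categories are $k$-linearly quasi-equivalent, then $\widehat A\cong\widehat B$.*

Finally, the Gorenstein hypothesis on $B$ can be dropped from all the invariance theorems of [P1, P2].

**Theorem E.** *If $A$ is Gorenstein, then so is $B$. If in addition $A$ is not a hypersurface, then $k\cong l$.*

Theorem A fails for $c=1$, because Knörrer periodicity changes multiplicity. Two questions remain open here: the case $c=2$, $d\ge2$, and whether $(S_2)$ can be omitted in Theorem A(2).

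## 2. Results used

Put $\widehat E_B=\bigoplus_n\operatorname{Hom}_{D_{sg}(B)}(l,l[n])$. We write $(-)^\vee$ for the graded vector space dual.

**(F1) Stable cohomology** (Avramov–Veliche [AV, §§2, 3, 6–9]). Let $B$ be singular.

* The map $E_B\to\widehat E_B$ is injective. As a left $E_B$-module, its cokernel is a direct sum of shifts of $E_B^\vee$.
* $B$ is Gorenstein if and only if $\dim_l\widehat E_B^0<\infty$.
* Let $B$ be Gorenstein of dimension $d$. Morphism groups in $D_{sg}(B)$ are finite $B$-modules and commute with completion. For finite modules $M,N$, the map $\operatorname{Ext}^n_B(M,N)\to\operatorname{Hom}_{D_{sg}}(M,N[n])$ is bijective for $n>d$ and surjective for $n=d$.
* If $B$ is a complete intersection of codimension $\ge2$ and dimension $d$, then $\widehat E_B=E_B\oplus T_B$. Here $T_B$ is a square-zero ideal concentrated in degrees $<d$.

**(F2) The Ext algebra** [Av, §10]. The algebra $E_B$ is the enveloping algebra of a graded Lie algebra $\pi$. Its Poincaré–Birkhoff–Witt (PBW) filtration has associated graded algebra $\bigwedge\pi^{\rm odd}\otimes\operatorname{Sym}\pi^{\rm even}$. The dimension of $\pi^2$ is the number of relations in a minimal Cohen presentation of $\widehat B$.

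**(F3) Cohomology operators** [Av, §§9–10], [AI], [ABIM, §§6–7]. Let $\widehat B=Q/(f_1,\dots,f_c)$, where $(Q,\mathfrak q)$ is regular local and $f_1,\dots,f_c\in\mathfrak q^2$ is a regular sequence. The ring $Q[\chi]=Q[\chi_1,\dots,\chi_c]$, with $\deg\chi_i=2$, acts centrally on $D^b(\operatorname{mod}\widehat B)$. All modules $\operatorname{Ext}^*_{\widehat B}(M,N)$ are finite over it. The algebra $E_B$ is finite and free over $S=l[\chi]$.

Let $K$ be the Koszul complex on minimal generators $y_1,\dots,y_e$ of $\mathfrak q$. There is a $Q[\chi]$-linear adjoint pair of exact functors
$$t\colon D^b(\operatorname{mod}\widehat B)\rightleftarrows\{\text{perfect dg }S\text{-modules}\}:\!r,\qquad r(S)\cong l,\quad rt(M)\cong K\otimes_QM.$$
The left adjoint $t$ is base change to the exterior algebra $l\otimes^{\mathbf L}_Q\widehat B$, followed by the BGG equivalence.

**(F4)** (Auslander–Goldman [AG, Theorem 4.4]). Over a regular domain, a finite reflexive module whose endomorphism module is projective is itself projective.

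**(F5)** (Levin [Le]). For $n\gg0$, the inclusion $\mathfrak m^{n+1}\subset\mathfrak m^n$ induces zero on $\operatorname{Tor}^A_*(-,k)$, and hence on $\operatorname{Ext}_A^*(-,k)$.

## 3. Proof of Theorem E

Let $Z_B$ be the ring of elements of $\widehat E_B^0$ that commute with all of $\widehat E_B$.

**Lemma 3.1.** *If $B$ is not a hypersurface, then $Z_B=l\oplus Z'$, where $Z'$ is an ideal and $zZ_B=lz$ for all $z\in Z'$. If $B$ is also Gorenstein, then $z^2=0$ for all $z\in Z'$.*

*Proof.* Write $E=E_B$. By (F2) we can choose linearly independent $a,b\in\pi^2$. They are polynomial variables in the associated graded algebra of the PBW filtration, so they are nonzerodivisors in $E$. Put
$$Z'=\{z\in Z_B: za^N=0\text{ for some }N\}.$$
This is a proper ideal of $Z_B$.

Let $z\in Z_B$. By (F1), the elements $u=a^Nz$ and $v=b^Nz$ lie in $E^{2N}$ for large $N$. They satisfy $ub^N=a^Nv$. If $u\ne0$, taking PBW symbols gives $\sigma(u)b^N=a^N\sigma(v)$. So $a^N$ divides $\sigma(u)$, and comparing degrees gives $\sigma(u)=\lambda a^N$ with $\lambda\in l$.

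Now $u-\lambda a^N$ has filtration less than $N$. The same argument applied to $z-\lambda$ therefore forces $u-\lambda a^N=0$. Hence $Z_B=l\oplus Z'$.

By (F1), left multiplication by $a^N$ is surjective on $\widehat E/E$. So each $w\in\widehat E^0$ has the form $\lambda+a^Nw'$ with $\lambda\in l$. If $z\in Z_B$ and $za^N=0$, then $zw=\lambda z$. This proves $zZ_B=lz$.

Suppose $B$ is Gorenstein and some $z\in Z'$ has $z^2\ne0$. Then a scalar multiple $\varepsilon$ of $z$ is a nonzero idempotent. For $n\gg0$ we have $E^n\varepsilon\subset E$ and $E^n\varepsilon a^N=0$, so $E^n\varepsilon=0$. Idempotents split in $D_{sg}(\widehat B)$. The summand $Y$ of $l$ defined by $\varepsilon$ has $\operatorname{Ext}^n(Y,l)=0$ for $n\gg0$, so it is perfect. Thus $\varepsilon=0$, a contradiction. ∎

*Proof of Theorem E.* Through $\Phi$, the ring $A$ acts centrally on $D_{sg}(B)$, compatibly with the shift, and all morphism groups are finite $A$-modules.

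Hypersurfaces are Gorenstein, so assume $B$ is not one. The ring $Z_B$ is a finite $A$-algebra, hence noetherian. Thus $Z'$ is a finitely generated ideal, and $\dim_lZ_B<\infty$ by Lemma 3.1. Since $\widehat E^0_B$ is finite over $A$, it is finite over $Z_B$, and so over $l$. By (F1), $B$ is Gorenstein.

If $A$ is not a hypersurface, neither is $B$, by [P1]. Lemma 3.1 gives surjections
$$A\otimes_{\mathbb Z}B\to Z_A\to k,\qquad A\otimes_{\mathbb Z}B\to Z_B\to l.$$
The elements of both kernels act nilpotently on $\bigoplus_n\operatorname{Hom}(\Phi k,l[n])$. This group is nonzero because $\Phi k$ is not perfect. The two kernels are maximal ideals, so they coincide, and $k\cong l$. ∎

We record a consequence of this proof:
$$\mathfrak n\text{ acts nilpotently on }\Phi k,\text{ and }B\to Z_A\to k\text{ is surjective.}\tag{2}$$

## 4. Recognizing the residue field

From now on assume $(*)$. By Theorem E and [P1, P2], $B$ is a complete intersection of codimension $c$ and dimension $d$. We use the notation of (F3).

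Represent $X=\Phi k$ by an MCM $B$-module. Its graded endomorphism ring in $D_{sg}(B)$ is $\widehat E_A=E_A\oplus T_A$.

The next lemma is needed only for $c=2$. Its proof uses Auslander's trace duality for lattices.

**Lemma 4.1.** *If $d\le1$, then $\mathfrak n$ acts as zero on $X$ in $D_{sg}(B)$.*

*Proof.* If $d=0$, then $\widehat E_A^0=k$, and the claim follows from (2).

Let $d=1$, and let $B'$ be the total quotient ring of $B$. By (2), $X$ is free at each minimal prime. The class of $k$ in $K_0(D_{sg}(A))$ is torsion, because $A/(a)$ is perfect for a parameter $a$. So $[X]$ is torsion. For minimal primes $\mathfrak p,\mathfrak p'$ of $B$, the difference of normalized lengths
$$M\mapsto \ell(M_{\mathfrak p})/\ell(B_{\mathfrak p})-\ell(M_{\mathfrak p'})/\ell(B_{\mathfrak p'})$$
defines a homomorphism $K_0(D_{sg}(B))\to\mathbb Q$, which must vanish on $[X]$. Hence $X\otimes B'$ is free, of some rank $\rho$.

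For a finite $B$-submodule $L$ spanning $\operatorname{End}_{B'}(X\otimes B')$, put
$$L^\#=\{\psi:\operatorname{tr}(\psi L)\subset B\}\cong\operatorname{Hom}_B(L,B).$$
Then $L^{\#\#}=L$, since $B$ is Gorenstein of dimension one.

Let $\Pi$ consist of the endomorphisms of $X$ that factor through a free module. It is spanned by the maps $\lambda(-)x$ with $x\in X$ and $\lambda\in X^*$. Since $\operatorname{tr}(\psi\circ\lambda(-)x)=\lambda(\psi x)$ and $X$ is reflexive, $\Pi^\#=\operatorname{End}_B(X)$. Therefore $\Pi=\operatorname{End}_B(X)^\#$.

Let $y\in\mathfrak n$ and $\psi\in\operatorname{End}_B(X)$. By (2), the stable class of $y$ lies in $T_A$, and so does that of $\psi-b$ for some $b\in B$. Since $T_A^2=0$, we get $y\psi-yb\in\Pi$. Hence $\operatorname{tr}(y\psi)\in\rho yb+\operatorname{tr}\Pi\subset B$. As $\psi$ was arbitrary, $y\in\Pi$. ∎

By (2) and (F1), morphism groups in $D_{sg}(B)$ with source or target $X$ or $l$ do not change under completion. We now work over $\widehat B$ and omit hats on objects.

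Let $U=\operatorname{Spec}Q[\chi]\smallsetminus V(\chi_1,\dots,\chi_c)$. Let $\mathcal H(M,N)$ be the sheaf on $U$ associated with $\operatorname{Ext}^*_{\widehat B}(M,N)$. Define a graded category $\mathcal C$ with the objects of $D^b(\operatorname{mod}\widehat B)$ and with morphisms
$$\mathcal C^*(M,N)=\Gamma(U,\mathcal H(M,N)).$$
It has the following properties.

* The map $\operatorname{Ext}^n(M,N)\to\mathcal C^n(M,N)$ is bijective for $n\gg0$, because local cohomology of a finite graded $Q[\chi]$-module vanishes in large degrees.
* The functor to $\mathcal C$ factors through $D_{sg}(\widehat B)$, because Ext and stable Ext agree in large degrees and so define the same sheaves.
* Exact triangles give long exact sequences of the sheaves $\mathcal H$.

**Proposition 4.2.** *We have $\mathcal C^*(X,X)=E_A$ and $\mathcal C^*(l,l)=E_B$. In $\mathcal C$, the object $X$ is isomorphic to a shift of $l$.*

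*Proof.* **Step 1: $E_A$ is finite and free over $S$.** By (2), the central map $Q[\chi]\to\widehat E_A\to E_A$ factors through $S$. In large degrees $E_A$ agrees with $\operatorname{Ext}^*_{\widehat B}(X,X)$, so it is finite over $S$.

It is also finite and free over the ring $S_A$ of cohomology operators of $A$. The central subring generated by $S$ and $S_A$ is finite over both. So $\operatorname{depth}_SE_A=\operatorname{depth}_{S_A}E_A=c$, and $E_A$ is $S$-free.

Since $c\ge2$, a free $S$-module equals the sections of its sheaf on $U$. This proves the first sentence of the proposition.

**Step 2: in $\mathcal C$, the object $K\otimes X$ is a direct sum of $2^e$ shifts of $X$.** It is obtained from $X$ by taking successive cones of $y_1,\dots,y_e$. If $c=2$, these cones already split in $D_{sg}$, by Lemma 4.1.

Let $c\ge3$. Consider a triangle $W\xrightarrow{y}W\to W'\to W[1]$, where $y\in\mathfrak q$ and $W$ is isomorphic in $\mathcal C$ to a sum of shifts of $X$. By Step 1, $y$ is zero on $W$ in $\mathcal C$. So for every $M$ the sequence
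$$0\to\mathcal H(M,W)\to\mathcal H(M,W')\to\mathcal H(M,W[1])\to0$$
is exact.

For $M=W[1]$, the left term is the sheaf of a free $S$-module. Its $H^1$ on $U$ vanishes because $c\ge3$. Thus $W'\to W[1]$ has a section in $\mathcal C$. The resulting map $W\oplus W[1]\to W'$ induces isomorphisms on all $\mathcal H(M,-)$, so it is an isomorphism in $\mathcal C$. Induction gives the claim.

**Step 3: in $\mathcal C$, the object $K\otimes X$ is a direct sum of shifts of $l$.** Represent $tX$ by a finite semifree dg $S$-module $G$. By adjunction,
$$H^*\operatorname{Hom}_S(G,G)\cong\operatorname{Ext}^*(X,K\otimes X).$$
By Steps 1 and 2, the sheaf of this module on $U$ is the sheaf of a free $S$-module, say of rank $\nu$.

Let $\mathfrak s\ne S_+$ be a homogeneous prime of $S$, with graded residue field $\kappa$. The homogeneous localization $\operatorname{Hom}_S(G,G)_{(\mathfrak s)}$ has free cohomology, so it is homotopy equivalent to its cohomology. Tensoring with $\kappa$ gives
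$$\big(\dim_\kappa H^*(G\otimes_S\kappa)\big)^2=\nu.$$
After removing contractible summands, $G_{(\mathfrak s)}$ therefore has rank $\sqrt\nu$. The case $\mathfrak s=0$ shows that its cohomology also has rank $\sqrt\nu$. So the remaining differential is zero.

It follows that $H^*G$ is locally free on $\operatorname{Spec}S\smallsetminus\{S_+\}$, and that $H^*\operatorname{Hom}_S(G,G)$ agrees there with $\operatorname{End}_S(H^*G)$. Hence $\Gamma=\Gamma(U,\widetilde{H^*G})$ is a finite reflexive $S$-module, and $\operatorname{End}_S\Gamma\cong\mathcal C^*(X,K\otimes X)$ is free. By (F4), $\Gamma$ is graded free.

A homogeneous basis of $\Gamma$ gives compatible isomorphisms $\bigoplus_jS[a_j]\to G$ after inverting each $\chi_i$. Their inverses are compatible too. Applying the $Q[\chi]$-linear functor $r$ gives $\bigoplus_jl[a_j]\cong K\otimes X$ in $\mathcal C$.

**Step 4.** By Steps 2 and 3, $X$ is a retract in $\mathcal C$ of a finite sum of shifts of $l$. The functor $\mathcal C^*(l,-)$ is fully faithful on such retracts, and it sends them to finite graded projective $E_B$-modules. These are free, since $E_B$ is connected. So $X$ is a sum of shifts of $l$ in $\mathcal C$. There is exactly one summand, because $\mathcal C^0(X,X)=k$ is a field. ∎

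Compose $\Phi$ with a shift so that $X\cong l$ in $\mathcal C$. This isomorphism identifies $E_A$ with $E_B$. It also identifies the modules $\mathcal C^*(\Phi M,X)$ and $\mathcal C^*(\Phi M,l)$, which in large degrees are $\operatorname{Ext}_A^*(M,k)$ and $\operatorname{Ext}_B^*(\Phi M,l)$. This proves Theorem C except for its last assertion.

We now write $E=E_A=E_B$ and $k=l$. Since $E_A^1=(\mathfrak m/\mathfrak m^2)^\vee$, and likewise for $B$, we also obtain $P_A=P_B=P=\operatorname{gr}Q$.

## 5. Linear parts and lifting

We use a version, over a Koszul complex, of the linear part of a minimal resolution (compare [HI]). Complexes in this section are graded homologically.

Let $D=Q\langle\epsilon_1,\dots,\epsilon_c\mid\partial\epsilon_i=f_i\rangle$ be the Koszul complex resolving $\widehat B$. Put $J=\ker(D\to k)$. Then $\partial J\subset J^2$, and
$$\bar D=\operatorname{gr}_JD=P\langle\epsilon_1,\dots,\epsilon_c\mid\partial\epsilon_i=q_i\rangle,$$
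where $q_i\in P_2$ is the class of $f_i$. We call the $J$-adic degree the *weight*. The differential of $\bar D$ raises weight by one.

Our semifree dg modules are bounded below and have finitely many basis elements in each degree. We write $F_{<m}$ for the dg submodule spanned by the basis elements of degree $<m$.

Each $M\in D^b(\operatorname{mod}\widehat B)$ has a semifree $D$-resolution $F$ with $\partial F\subset JF$. Its linear part is
$$\operatorname{gr}_JF=\bar D\otimes_k\operatorname{Ext}^*(M,k)^\vee,\qquad \partial(1\otimes v)=\sum_j y_j\otimes\alpha_j(v)+\sum_i\epsilon_i\otimes\beta_i(v).$$
The transposes of $\alpha_j$ and $\beta_i$ are natural transformations from $\operatorname{Ext}^n(-,k)$ to $\operatorname{Ext}^{n+1}(-,k)$ and $\operatorname{Ext}^{n+2}(-,k)$. By Yoneda's lemma, for each $n$ they are given by elements of $E^1$ and $E^2$.

The same formula therefore defines a differential on
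$$\mathbf L(V)=\bar D\otimes_kV^\vee$$
for every finite graded left $E$-module $V$. It squares to zero because $V$ is a quotient of a finite sum of the free modules $\operatorname{Ext}^*(k[i],k)$. The functor $\mathbf L$ is contravariant and exact.

**Lemma 5.1.** *The homology of $\mathbf L(\operatorname{Ext}^*(k[i],k))$ is $k$, concentrated in degree $i$.*

*Proof.* This complex is the linear part of the minimal resolution of $k[i]$, so we may take $i=0$. Write $f_h=\sum_j a_{hj}y_j$ with $a_{hj}\in\mathfrak q$. Following Tate, adjoin to $D$ exterior variables $u_j$ and divided power variables $v_h$, with
$$\partial u_j=y_j,\qquad \partial v_h=\epsilon_h':=\epsilon_h-\sum_ja_{hj}u_j.$$
The result is $K\otimes_QQ\langle\epsilon',v\mid\partial v_h=\epsilon_h'\rangle$. It has homology $k$ and is minimal over $D$. Its linear part is the same construction over $P$, with each $a_{hj}$ replaced by its class in $P_1$. So the linear part also has homology $k$. ∎

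**Proposition 5.2.** *Let $V$ be a finite graded $E$-module in degrees $\ge0$ such that $H_j(\mathbf LV)=0$ for $j>0$. Put $N=H_0(\mathbf LV)$. Suppose that $\operatorname{Ext}^{\ge m}_{\widehat B}(M,k)\cong V^{\ge m}$ for some $M\in D^b(\operatorname{mod}\widehat B)$ and some $m\ge0$.*

1. *If $\mathfrak p\subset P$ is a prime of height $\le c+1$, then $I_BN_{\mathfrak p}=0$.*
2. *If $d\le1$ and $V=E$, then $M\cong k$ in $D_{sg}(\widehat B)$.*

*Proof.* Let $F$ be the minimal $D$-resolution of $M$. Put $F'=F/F_{<m}$ and $L=\mathbf LV$. Form the extended Rees objects
$$R=\bigoplus_{w\in\mathbb Z}\mathfrak q^ws^{-w},\qquad\mathcal D=\bigoplus_wJ^ws^{-w},\qquad\mathcal F_m=\bigoplus_wJ^wF's^{-w},$$
with differential $s^{-1}\partial$. Nonpositive powers of an ideal mean the unit ideal.

Then $\mathcal D$ is the Koszul complex over $R$ on the elements $f_is^{-2}$, and $\mathcal F_m$ is semifree over $\mathcal D$. We have
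$$R/s=P,\qquad \mathcal D/s=\bar D,\qquad\mathcal F_m/s\cong\mathbf L(V^{\ge m})=L/L_{<m}.$$

(1) Localize everything at the preimage of $\mathfrak p$ in $R$. We construct, by descending induction on $j$, semifree $\mathcal D$-modules $\mathcal F_j$ with $\mathcal F_j/s\cong L/L_{<j}$, for $m\ge j\ge0$.

Suppose $\mathcal F_j$ is given and $j\ge1$. Put $C=\operatorname{Hom}_{\mathcal D}(\mathcal F_j,\mathcal D)$, a complex of finite free $R$-modules. The dg module $L/L_{<j-1}$ is an extension of $L/L_{<j}$ by a finite sum of copies of $\bar D[j-1]$. This extension is specified by finitely many cocycles of cohomological degree $j$ in $C/s$. It suffices to lift them to cocycles of $C$.

The complex $\operatorname{Hom}_{\bar D}(L_{<j},\bar D)$ lies in cohomological degrees $\le j-1$. The Koszul complex is self-dual: $\bar D\cong\operatorname{Hom}_{P_{\mathfrak p}}(\bar D,P_{\mathfrak p})[c]$. Also $L$ is a free $P_{\mathfrak p}$-resolution of $N_{\mathfrak p}$. Hence
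$$H^{j+1}(C/s)\cong H^{j+1}\operatorname{Hom}_{\bar D}(L,\bar D)\cong\operatorname{Ext}^{j+1+c}_{P_{\mathfrak p}}(N_{\mathfrak p},P_{\mathfrak p})=0,$$
because $j+1+c>\dim P_{\mathfrak p}$. Nakayama's lemma gives $H^{j+1}(C)=0$. So $H^j(C)\to H^j(C/s)$ is onto, and the cocycles lift. This constructs $\mathcal F_{j-1}$.

Put $\widetilde N=H_0(\mathcal F_0)$. Since $H_1(L)=0$, there is an exact sequence
$$0\to\widetilde N\xrightarrow{s}\widetilde N\to N_{\mathfrak p}\to0.$$
Each $f_i$ annihilates $\widetilde N$. If $g\in(f_1,\dots,f_c)\cap\mathfrak q^w$, then $gs^{-w}\in R$ also annihilates $\widetilde N$, because $s$ is injective on $\widetilde N$. So the class of $g$ in $P_w$ annihilates $N_{\mathfrak p}$. These classes span $I_B$.

(2) Now $\dim P=c+d\le c+1$, so we can perform the same construction without localizing. We use graded Nakayama, since $s$ lies in the unique homogeneous maximal ideal of $R$, and we choose all lifts homogeneous in weight.

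By Lemma 5.1, $\mathcal F_0$ has homology $\widetilde N$ in degree zero only. The module $\widetilde N$ has no $s$-torsion, is generated by one element of weight zero, and satisfies $\widetilde N/s=k$. In weight one we get $\widetilde N_1=s\widetilde N_2=\mathfrak q\widetilde N_1$, so $\widetilde N_1=0$. Hence $\widetilde N\cong R/(R_1)=k[s]$.

Thus $F''=\mathcal F_0/(s-1)$ is a semifree $D$-resolution of $k$, with $F''/F''_{<m}=F'$. Since $F_{<m}$ and $F''_{<m}$ are perfect, $M\cong F'\cong k$ in $D_{sg}(\widehat B)$. ∎

Applying (2) to $M=X$ gives $X\cong l$ over $\widehat B$ when $d\le1$. The isomorphism descends to $B$ by the remark after Lemma 4.1. This completes the proof of Theorem C. ∎

## 6. Proof of Theorem A

### The case $d\le1$

We recover the associated graded ring from filtered objects, an idea used for self-injective algebras by Rickard and Rouquier [RR].

Fix an isomorphism $\Phi k\cong l$. By (F1), $E^1=\widehat E^1$ for both rings, and $k$ and $l$ are the quotients of the rings $\widehat E^0$ by their radicals. Use $\Phi$ to identify these, and hence to identify $P_A$ with $P_B$.

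Fix $n$. Put $M_i=\mathfrak m^i/\mathfrak m^n$ and $N_i=M_i/M_{i+1}$. Choosing bases, we regard $N_i$ also as a $B$-module and identify it with $\Phi N_i$.

Starting with $M'_n=0$, we construct exact sequences of $B$-modules
$$0\to M'_{i+1}\to M'_i\to N_i\to0$$
whose triangles are isomorphic, by the identity on $N_i$, to the images under $\Phi$ of the triangles $M_{i+1}\to M_i\to N_i\to M_{i+1}[1]$. Given $\Phi M_{i+1}\cong M'_{i+1}$, the connecting morphism becomes a morphism $N_i\to M'_{i+1}[1]$ in $D_{sg}(B)$. By (F1) it comes from an extension of modules, since $d\le1$. This extension defines $M_i'$, and completing the morphism of triangles gives $\Phi M_i\cong M_i'$.

The composite $N_i\to M_{i+1}[1]\to N_{i+1}[1]$ is an element of $E^1\otimes\operatorname{Hom}_k(N_i,N_{i+1})$. This element is the multiplication map $P_1\otimes N_i\to N_{i+1}$. By construction it is the same for $M$ and $M'$.

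So $P/(I_A+P_{\ge n})\cong\bigoplus_iM'_i/M'_{i+1}$ as $P$-modules, and the right side is annihilated by $I_B$. As $n$ is arbitrary, $I_B\subset I_A$. By symmetry, $I_A=I_B$.

### The case $d\ge2$: proof of (1)

For a finite module $M$ over a local ring, the linear part of a minimal presentation matrix is the transpose of the product $E^1\otimes\operatorname{Hom}(M,k)\to\operatorname{Ext}^1(M,k)$.

Apply this to $M=\mathfrak m$. The linear parts of its relations span the kernel of $P_1\otimes P_1\to\mathfrak m^2/\mathfrak m^3$. So the product $E^1\otimes E^1\to E^2$ determines $(I_A)_2$. Hence $(I_A)_2=(I_B)_2$, and in particular $q_1,\dots,q_c\in I_A$.

Choose $n$ so large that (F5) holds from $n$ on. Put
$$V_i=\operatorname{Ext}_A^*(\mathfrak m^{n+i}[i],k)\qquad(i\ge0).$$
By (F5) there are exact sequences of $E$-modules
$$0\to V_{i+1}\to\operatorname{Ext}^*(k[i],k)^{\oplus b_i}\to V_i\to0,$$
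where $b_i=\dim_k\mathfrak m^{n+i}/\mathfrak m^{n+i+1}$.

Apply the functor $\mathbf L$, which is defined using $B$. By Lemma 5.1, for $j>i$ and each weight $w$ the connecting map
$$H_{j+1}(\mathbf LV_{i+1})_{w-1}\longrightarrow H_j(\mathbf LV_i)_w$$
is surjective. All weights are nonnegative. Induction on $w$, for all $i$ at once, gives $H_j(\mathbf LV_i)=0$ for $j>i$.

In particular $\mathbf LV_0$ has homology only in degree zero, equal to
$$N=\operatorname{coker}\Big(P\otimes\operatorname{Ext}^1_A(\mathfrak m^n,k)^\vee\to P/(q_1,\dots,q_c)\otimes\operatorname{Hom}_A(\mathfrak m^n,k)^\vee\Big).$$
The map is the linear part of a minimal $A$-presentation of $\mathfrak m^n$, and each $q_i$ lies in $I_A$. So $N$ maps onto $\operatorname{gr}(\mathfrak m^n)=(P/I_A)_{\ge n}$.

By Theorem C, Proposition 5.2 applies to $V_0$ and $M=\Phi(\mathfrak m^n)$. Let $\mathfrak p$ have height $\le c+1$. Then $\mathfrak p\ne P_+$, since $P_+$ has height $c+d\ge c+2$. So $N_{\mathfrak p}$ maps onto $(P/I_A)_{\mathfrak p}$, and $I_BN_{\mathfrak p}=0$ gives $(I_B)_{\mathfrak p}\subset(I_A)_{\mathfrak p}$.

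The conclusion of Theorem C is symmetric in $A$ and $B$, with the same identification of Ext algebras. So the reverse inclusion holds too. This proves (1).

### The case $d\ge2$: the remaining assertions

The ring $R$ of Section 5 is regular, since $R/s$ and $R[s^{-1}]$ are. Let $\mathcal B$ be the extended Rees algebra of $\widehat B$. It is a quotient of $R$ without $s$-torsion, with $\mathcal B/s=\operatorname{gr}B$ and $\mathcal B[s^{-1}]=\widehat B[s^{\pm1}]$. So all its associated primes have height $c$ in $R$.

Consequently all minimal primes of $I_B$ have height $c$ in $P$. The same holds for $I_A$. By (1), the two ideals have the same minimal primes and the same lengths at those primes. This proves assertion 1.

Suppose $\operatorname{gr}A$ satisfies $(S_2)$. Then $I_A$ has no embedded primes, so (1) gives $I_B\subset I_A$. Assume $W=I_A/I_B\ne0$, and let $\mathfrak p$ be minimal in its support. By (1), $\mathfrak p$ has height $\ge c+2$.

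Localize at the preimage $\mathfrak P\subset R$ of $\mathfrak p$. Now $W$ has finite length and $\operatorname{gr}A$ has depth $\ge2$. So $H^0_{\mathfrak P}(\mathcal B/s)=W$ and $H^1_{\mathfrak P}(\mathcal B/s)=0$. We obtain an exact sequence
$$0\to W\to H^1_{\mathfrak P}(\mathcal B)\xrightarrow{s}H^1_{\mathfrak P}(\mathcal B)\to0.$$
All associated primes of $\mathcal B$ have coheight $\ge3$ in $R_{\mathfrak P}$. By local duality, $H^1_{\mathfrak P}(\mathcal B)$ therefore has finite length. A surjective endomorphism of it is injective, so $W=0$, a contradiction.

Hence $I_A=I_B$. This completes the proof of Theorem A. ∎

## 7. Proof of Corollary D

For a dg $k$-algebra $\mathcal E$ and a commutative Artinian local $k$-algebra $(C,\mathfrak c)$ with residue field $k$, put
$$\operatorname{Def}_{\mathcal E}(C)=\{\xi\in\mathcal E^1\otimes\mathfrak c:\ \partial\xi+\xi^2=0\}\big/(1+\mathcal E^0\otimes\mathfrak c),$$
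where the group acts by conjugating $\partial+\xi$. This functor is invariant under quasi-isomorphisms, in any characteristic [ELO, §8]. Its tangent space is $H^1\mathcal E$, and its obstructions lie in $H^2\mathcal E$.

A dg algebra map that is bijective on $H^1$ and injective on $H^2$ induces a smooth map of these functors, bijective on tangent spaces. Indeed, along a small extension, injectivity on $H^2$ shows that a lift exists whenever one exists in the target. Surjectivity on $H^1$ then lets us adjust it to match a prescribed lift.

Let $\mathcal E_A$ be the endomorphism dg algebra of a free $A$-resolution of $k$. Then $\operatorname{Def}_{\mathcal E_A}(C)$ classifies $C$-flat deformations of the $A$-module $k$. These are the local $k$-algebra maps $A\to C$, so $\widehat A$ prorepresents this functor.

Let $\widehat{\mathcal E}_A$ be the endomorphism dg algebra of $k$ in the dg singularity category. Since $d\le1$, (F1) shows that $\mathcal E_A\to\widehat{\mathcal E}_A$ is bijective on $H^1$ and $H^2$. So $\widehat A$ is a hull of $\operatorname{Def}_{\widehat{\mathcal E}_A}$. The same holds for $B$.

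By Theorem C, a quasi-equivalence sends $k$ to a shift of the residue field of $B$. So $\widehat{\mathcal E}_A$ and $\widehat{\mathcal E}_B$ are quasi-isomorphic. Hulls are unique up to isomorphism [Sch, Proposition 2.9], and therefore $\widehat A\cong\widehat B$. ∎
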